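\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}_n}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\MT}{MTSO(2)}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Braid groups and plane curves]{Braid groups, plane curves and their stable homology with twisted coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stable integral homology of the braid group $\Br_{2g+1}$ with coefficients in every tensor power of the symplectic representation, and show that it has no element of order $p^2$ for any prime $p$. We also determine the stable image of the Birman--Hilden inclusion $\Br_{2g+1}\to\Gamma_{g,1}$ with these coefficients. In positive degrees it is zero over $\Z$, whereas modulo $2$ it is non-zero in arbitrarily high degrees. Finally we extend Harer's conjecture, proved for braid groups by Song and Tillmann, to the geometric monodromy of every plane curve singularity.
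\end{abstract}

\maketitle

\section{Introduction}
A configuration of $2g+1$ points in the disc is the branch locus of a double cover, which is a surface $\Sigma_{g,1}$ of genus $g$ with one boundary component. Moving the points gives the Birman--Hilden inclusion $\phi\colon\Br_{2g+1}\to\Gamma_{g,1}$ of the braid group into the mapping class group. Harer conjectured that $\phi$ is invisible in stable mod $2$ homology. Song and Tillmann \cite{SoT} proved this for all constant coefficients (see also \cite{SeT,BT}).

\begin{thm}[Song--Tillmann]\label{thm:ST}
Let $A$ be an abelian group and let $0<k\leq\frac{2g-2}{3}$. Then $\phi_*\colon H_k(\Br_{2g+1};A)\to H_k(\Gamma_{g,1};A)$ is zero.
\end{thm}

Both groups act on $\cH=H_1(\Sigma_{g,1};\Z)$, and this raises two questions. What does $\phi$ do in homology with symplectic coefficients, and what is the homology of the braid group with such coefficients? For the representation $\cH$ itself, Bianchi \cite{Bi} proved that $\phi_*$ is stably zero and that $H_*(\Br_{2g+1};\cH)$ is annihilated by $4$. Callegaro and Salvetti \cite{CS} computed the latter groups, which turn out to be annihilated by $2$.

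For higher tensor powers the known results are rational. Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} computed the stable homology of braid groups with coefficients in all rational symplectic representations. Together with the uniform stability theorem of \cite{MPPR}, their computation gives the moments of quadratic $L$-functions over large function fields.

Our aim is to answer both questions over the integers, for all tensor powers of $\cH$, in the stable range. Denote by $r(s,k)$ the number of partitions of $\{1,\dots,s\}$ into $\frac{s-k}{2}$ blocks, each with at least two elements. Denote by $A[2]\subseteq A$ the kernel of multiplication by $2$.

\begin{thm}\label{thm:image}
Let $A$ be an abelian group, let $k>0$ and $s\geq0$, and let $g$ be large with respect to $k$ and $s$. The image of
\[
 \phi_*\colon H_k(\Br_{2g+1};\cH^{\otimes s}\otimes A)\to H_k(\Gamma_{g,1};\cH^{\otimes s}\otimes A)
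\]
is isomorphic to $A[2]^{r(s,k)}$.
\end{thm}

Thus the twisted form of Harer's conjecture holds for all tensor powers over $\Z$ and modulo odd primes. Modulo $2$ it holds for $s\leq2$ and fails for each $s\geq 3$. The first non-zero case, $(s,k)=(3,1)$, is closely related to the non-vanishing of the harmonic volume of hyperelliptic curves \cite{Ta}.

We turn to the homology itself. For a field $\F$ let $P_\F(q)$ be the Poincar\'e series of $H_*(\Br_\infty;\F)$, which is recalled in subsection \ref{subsec:braids}.

\begin{thm}\label{thm:homology}
For $g\geq k+s+1$ the isomorphism type of $H_k(\Br_{2g+1};\cH^{\otimes s})$ is independent of $g$, and this group has no element of order $p^2$, for any prime $p$. The dimensions $b_\F(k,s)$ of the stable groups $H_k(\Br_{2g+1};\cH^{\otimes s}\otimes\F)$ are given by
\[
 \sum_{k,s\geq0}b_\F(k,s)\,q^k\frac{w^s}{s!}=
 \begin{cases}
  P_\F(q)\left(\dfrac{1-q}{\cos(w\sqrt q)-q}\right)^{1/q}&\text{if }\chr\F\neq2,\\[3ex]
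  P_\F(q)\,e^{-w}\left(\dfrac{1-q}{1-qe^{w}}\right)^{1/q}&\text{if }\chr\F=2.
 \end{cases}
\]
\end{thm}

By the universal coefficient theorem this determines the integral groups completely. For example, for $s=2$ and $k=0,1,2$ they are $\Z$, $\Z^2\oplus\Z/2$ and $\Z^2\oplus(\Z/2)^4$. In characteristic $0$ the formula is a specialisation of the result of \cite{BDPW}. In characteristic $2$ it could also be obtained by classical methods, because $\cH\otimes\F_2$ is a summand of a permutation module. The main new information is the odd torsion and the absence of higher torsion.

The braid group is the fundamental group of the complement of the discriminant of the singularity $y^2=x^{2g+1}$, and $\phi$ is its geometric monodromy. Bianchi observed that his vanishing theorem with coefficients in $\cH$ applies to more general families of plane curves. We show that theorem \ref{thm:ST} is also a general property of plane curves.

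\begin{thm}\label{thm:plane}
Consider an isolated plane curve singularity with Milnor fibre $\Sigma_{g,r}$. Let $\cB^*$ be the complement of the discriminant in the base of a sufficiently small deformation of it, for instance the versal one, and let $\rho\colon\cB^*\to B\Gamma_{g,r}$ be the geometric monodromy. Then
\[
 \rho_*\colon H_k(\cB^*;A)\to H_k(\Gamma_{g,r};A)
\]
is zero for every abelian group $A$ and for $0<k\leq\frac{2g-2}{3}$.
\end{thm}

Theorem \ref{thm:image} is proved by evaluating Kawazumi's twisted Morita--Mumford classes on the hyperelliptic family. Theorem \ref{thm:plane} is proved by factoring the Pontryagin--Thom map through a space of $1$-jets. The proof of theorem \ref{thm:homology} is the longest: we deloop a space of configurations with labels in a free simplicial group, and reduce the computation to the homology of the poset of odd subsets of a finite set.

All three results are stable. We say nothing about unstable homology, nor about coefficients such as $\Lambda^p\cH\otimes\F_p$, which are not split off from a tensor power by an idempotent of the symmetric group.

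\section{Preliminaries}
This section fixes the notation and collects the known results that we use.

\subsection{Braid groups}\label{subsec:braids}
Let $\D\subset\C$ be the open unit disc, and let $F_n(\D)$ and $C_n(\D)\simeq B\Br_n$ be its ordered and unordered configuration spaces. The groups $H_k(\Br_\infty;\Z)$ are finitely generated and have no element of order $p^2$. The series $P_\F(q)$ is equal to
\[
 1+q,\qquad\prod_{i\geq1}\frac1{1-q^{2^i-1}},\qquad(1+q)\prod_{i\geq1}\frac{1+q^{2p^i-1}}{1-q^{2p^i-2}}
\]
in characteristic $0$, $2$ and $p>2$ respectively \cite{CLM,Vai}.

Let $U_n=\Z^n$ be the unreduced Burau representation at $t=-1$. The generator $\sigma_i$ acts on the coordinates $i$ and $i+1$ by $(a,b)\mapsto(2a-b,a)$. The vector $(1,\dots,1)$ and the alternating sum of the coordinates are invariant, and for $n=2g+1$ they pair to $1$. The kernel of the alternating sum has the basis $c_i=e_i+e_{i+1}$. We have $\sigma_i(c_{i\pm1})=c_{i\pm1}\mp c_i$, and $\sigma_i$ fixes the other $c_j$. These are the Picard--Lefschetz formulas for a chain of curves, so
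\begin{equation}\label{eq:burau}
 U_{2g+1}\cong\Z\oplus\cH.
\end{equation}
The modules $U_n^{\otimes s}\otimes A$ form a coefficient system of degree at most $s$. By \cite{RWW} their $k$-th homology is stable for $n\geq2k+2s+2$. We denote the stable group by $H_k(\Br_\infty;U^{\otimes s}\otimes A)$.

We also need a theorem of Deligne. Let $\Delta_n$ be the complex of dimension $n-2$ whose simplices are the left cosets in $\Br_n$ of the proper subgroups $\Br_{n_1}\times\dots\times\Br_{n_p}$, where $n_1+\dots+n_p=n$. For $\beta\in\Br_n$, the top simplices $\beta\tau^{-1}$, with $\tau$ a positive permutation braid, form a copy $S_\beta$ of the Coxeter sphere of the symmetric group.

\begin{thm}[Deligne {\cite[\S2]{De}}]\label{thm:deligne}
For $n\geq2$, attaching a ball to $\Delta_n$ along each sphere $S_\beta$ gives a contractible space.
\end{thm}

The choice of $\tau^{-1}$ rather than $\tau$ is immaterial, because of the automorphism $\sigma_i\mapsto\sigma_i^{-1}$.

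\subsection{Mapping class groups}
Let $\Th_N$ be the one-point compactification of the space of pairs $(V,\nu)$, where $V\subset\R^N$ is an oriented $2$-plane and $\nu\in V^\perp$. These spaces form the spectrum $\MT$. Capping the boundary components of a surface with discs and applying the parametrised Pontryagin--Thom construction, one obtains a map
\[
 \alpha\colon B\Gamma_{g,r}\to\Omega^\infty\MT.
\]

\begin{thm}[Madsen--Weiss, Harer]\label{thm:MW}
The map $\alpha$ induces an isomorphism onto the homology of one path component in degrees $\leq\frac{2g-2}3$.
\end{thm}

See \cite{MW,Ha}, and \cite{Bo,RW16} for the range. Since $\Gamma_{g,1}$ is perfect for $g\geq3$, it follows that $\pi_1\MT=0$.

\subsection{Twisted Morita--Mumford classes}
Let $\pi\colon E\to B$ be a $\Sigma_{g,1}$-bundle with trivialised boundary. Let $\bar E$ be obtained by gluing $B\times D^2$ to it, and let $\infty\subset\bar E$ be the section at the centre of $D^2$. For a local system $M$ on $B$, restriction to the fibres is an isomorphism
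\begin{equation}\label{eq:H1}
 H^1(E,\partial E;M)=H^1(\bar E,\infty;M)\cong H^0(B;\mathrm{Hom}(\cH,M)).
\end{equation}
Let $\omega\in H^1(E,\partial E;\cH)$ correspond to the identity, and let $e\in H^2(E;\Z)$ be the Euler class of the vertical tangent bundle. For $i\geq0$ and $j\geq1$ we put
\[
 m_{i,j}=\pi_!(e^i\omega^j)\in H^{2i+j-2}(B;\cH^{\otimes j}).
\]

A \emph{weighted partition} $P$ of $\{1,\dots,s\}$ is a partition with a weight $i_T\geq0$ on each block $T$, where $i_T\geq1$ if $|T|=1$. Let $m_P\in H^*(B;\cH^{\otimes s})$ be the product of the classes $m_{i_T,|T|}$, each placed in the tensor factors indexed by $T$. Its sign will not matter, and we denote its degree by $|P|$.

\begin{thm}[Kawazumi \cite{Ka}]\label{thm:kawazumi}
In a range of degrees tending to infinity with $g$, the cohomology $H^*(\Gamma_{g,1};\cH^{\otimes s})$ is the free $H^*(\Gamma_{g,1};\Z)$-module on the classes $m_P$.
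\end{thm}

We identify $\cH$ with its dual through the intersection form. Cap products with cocycles representing the $m_P$ give a map between complexes of finitely generated free abelian groups, and theorem \ref{thm:kawazumi} says that the dual of its cone is acyclic in a range. The cone itself is then acyclic in a range, with any coefficients. Hence for large $g$ and every $A$ we have an isomorphism
\begin{equation}\label{eq:cap}
 H_k(\Gamma_{g,1};\cH^{\otimes s}\otimes A)\cong\bigoplus_PH_{k-|P|}(\Gamma_{g,1};A),\qquad a\mapsto(m_P\cap a)_P.
\end{equation}

\section{Characteristic classes of the hyperelliptic family}
In this section $n=2g+1$. The surface bundle classified by $\phi$ is
\[
 \V=\Big\{(\{z_1,\dots,z_n\},x,y)\in C_n(\D)\times\overline\D\times\C\;\Big|\;y^2=\prod_{i}(x-z_i)\Big\},
\]
and the boundary of each fibre is parametrised by a square root of $x$ \cite{SeT,Bi}.

\begin{lem}\label{lem:torsion}
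We have $\phi^*m_{i,j}=0$ for $i\geq1$, and $2\phi^*m_{0,j}=0$ for $j\geq3$.
\end{lem}
\begin{proof}
The first statement follows from the main observation of \cite{Bi}. If $f=y^2-\prod(x-z_i)$, then the vertical vector field $f_y\partial_x-f_x\partial_y$ has no zeros on $\V$, so $e=0$.

The involution $J\colon y\mapsto-y$ extends over the capping discs, fixes the section $\infty$, and acts by $-1$ on the first homology of each fibre. By \eqref{eq:H1} we get $J^*\omega=-\omega$. Therefore, in the absolute cohomology group $H^2(\V;\cH^{\otimes2})$,
\[
 2\omega^2=\omega^2+J^*\omega^2.
\]
By the transfer, a class of this form is pulled back from $\V/J=C_n(\D)\times\overline\D$, and hence from $C_n(\D)$. It restricts to zero on a section contained in $\partial\V$, so it is zero. We conclude by multiplying with $\omega^{j-2}$, which is a class relative to $\partial\V$.
\end{proof}

Pure braids act trivially on $U_n\otimes\F_2$, and hence on $\cH\otimes\F_2$. Let $E$ be the pullback of $\V$ to $F_n(\D)$. By \eqref{eq:H1} we can identify a linear form $v\colon\cH\to\F_2$ with the class $v(\omega)\in H^1(E,\partial E;\F_2)$, and all classes in this group arise in this way. The contraction of $m_{0,j}$ with $v_1\otimes\dots\otimes v_j$ is then $\pi_!(v_1\cdots v_j)$.

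\begin{lem}\label{lem:nonzero}
For $2\leq j\leq n$ there are $v_1,\dots,v_j\in H^1(E,\partial E;\F_2)$ such that $\pi_!(v_1\cdots v_j)\neq0$ in $H^{j-2}(F_n(\D);\F_2)$.
\end{lem}
\begin{proof}
For $j=2$ this says that the intersection form is non-zero modulo $2$. Let $j\geq3$.

The function $x-z_a$ vanishes on $E$ only along the section $W_a=\{x=z_a,\ y=0\}$, and it vanishes there to order two. Its local square roots therefore define an unbranched double cover of $E$. On $\partial E$ we have $x-z_a=x(1-z_a/x)$, and both factors have a square root, so the cover is trivial there. We obtain a class $u_a\in H^1(E,\partial E;\F_2)$.

Let $\lambda_a$ be the real line bundle associated with this cover. Then $\sqrt{x-z_a}$ is a section of $\lambda_a\otimes\C$ which vanishes transversally along $W_a$. Hence $u_a^2=w_2(\lambda_a\oplus\lambda_a)\in H^2(E;\F_2)$ is Poincar\'e dual to $W_a$, and
\[
 \pi_!(u_1^2\,u_2\cdots u_{j-1})=(u_2\cdots u_{j-1})|_{W_1}.
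\]
On $W_1\cong F_n(\D)$ the class $u_b$ is the winding number of $z_1-z_b$ modulo $2$. The product therefore evaluates to $1$ on the torus in which $z_2,\dots,z_{j-1}$ run along small concentric circles around $z_1$.
\end{proof}

\begin{lem}\label{lem:independent}
Let $g$ be large with respect to $s$. The $r(s,k)$ classes $\phi^*m_P$, where $P$ has degree $k$ and all its weights are zero, are linearly independent in $H^k(\Br_n;\cH^{\otimes s}\otimes\F_2)$.
\end{lem}
\begin{proof}
All these partitions have $\frac{s-k}2$ blocks. Fix one of them, $P$. Choose round discs $D_T\subset\D$ with disjoint closures, one for each block $T$, and odd numbers $n_T\geq|T|$. Let $B=\prod_TF_{n_T}(D_T)$. We map $B$ to $F_n(\D)$ by adding fixed points outside the closed discs.

Over $B$, let $E_T\subset E$ be the part lying above $\overline D_T$. Each factor $x-z_i$ with $z_i\notin D_T$ has a square root on $B\times\overline D_T$, because it takes its values in an open half-plane. After rescaling $y$, the bundle $E_T$ is thus pulled back from the hyperelliptic family over $F_{n_T}(D_T)$. Choose classes $v_i\in H^1(E_T,\partial E_T;\F_2)$, for $i\in T$, as in lemma \ref{lem:nonzero}, and extend them by zero to $E$.

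Let $P'$ be any of our partitions. The contraction of $m_{P'}$ with $v_1\otimes\dots\otimes v_s$ is
\[
 \prod_{T'\in P'}\pi_!\Big(\prod_{i\in T'}v_i\Big)\in H^k(B;\F_2).
\]
Classes belonging to different blocks of $P$ have disjoint supports, so this vanishes unless $P'$ refines $P$. As the two partitions have the same number of blocks, this forces $P'=P$. In that case we get a cross product of non-zero classes, which is non-zero.
\end{proof}

\section{The stable image of $\phi_*$}\label{sec:image}
We now prove theorem \ref{thm:image}. Let $a\in H_k(\Br_n;\cH^{\otimes s}\otimes A)$ with $k>0$. The component of $\phi_*a$ indexed by $P$ in \eqref{eq:cap} is
\[
 \phi_*(\phi^*m_P\cap a)\in H_{k-|P|}(\Gamma_{g,1};A).
\]
If $|P|<k$ it vanishes by theorem \ref{thm:ST}. If $P$ has a positive weight it vanishes by lemma \ref{lem:torsion}.

There remain the $r(s,k)$ partitions of degree $k$ with all weights zero. For these the component is the Kronecker pairing $\langle\phi^*m_P,a\rangle\in A$. Since $k>0$, such a partition has a block with at least three elements, so $2\phi^*m_P=0$ by lemma \ref{lem:torsion}. Thus \eqref{eq:cap} embeds the image of $\phi_*$ in $A[2]^{r(s,k)}$.

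For $A=\F_2$ the image is all of $\F_2^{r(s,k)}$, by lemma \ref{lem:independent} and the duality between homology and cohomology over a field. For general $A$, every element of $A[2]$ is in the image of a homomorphism $\F_2\to A$. By naturality in the coefficients, the image of $\phi_*$ is all of $A[2]^{r(s,k)}$. \qed

\section{Stable vanishing for plane curve singularities}
In this section we prove theorem \ref{thm:plane}. The proof uses the $1$-jet map, through which Vassiliev \cite{Va} compares complements of discriminants with iterated loop spaces of spheres.

Let $f\colon(\C^2,0)\to(\C,0)$ have an isolated singularity, and let $D^4$ be a Milnor ball. Let $f_b$ be a holomorphic deformation of $f$, with $b$ in a ball $\cB$. The subspace $\cB^*$ consists of those $b$ for which $0$ is a regular value of $f_b$ on $D^4$.

Choose a smooth function $\chi$ on $D^4$ which vanishes near $\partial D^4$ and equals $1$ outside a thin closed collar. Put $\tilde f_b=f+\chi\cdot(f_b-f)$. If $\cB$ is small enough, the surfaces $\Sigma_b=\tilde f_b^{-1}(0)$, for $b\in\cB^*$, form a bundle of Milnor fibres which is constant near $\partial D^4$. Its classifying map is $\rho$. It suffices to prove the theorem for the restriction of $\rho$ to a compact subpolyhedron $B\subset\cB^*$.

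\subsection{The Pontryagin--Thom map in terms of jets}
Let $\mathcal J$ be the space of pairs $(v,L)$, where $v\in\C$ and $L\colon\C^2\to\C$ is $\R$-linear, such that $v\neq0$ or $L$ is surjective. Define $\theta\colon\mathcal J\to\Th_4$ by
\[
 \theta(v,L)=\Big(\ker L,\ \frac{L^*(LL^*)^{-1/2}\,v}{\det(LL^*)}\Big)
\]
if $L$ is surjective, and by $\theta(v,L)=\infty$ otherwise. The second entry has norm $|v|/\det(LL^*)$, so $\theta$ is continuous.

Let $j_b=(\tilde f_b,d\tilde f_b)\colon D^4\to\mathcal J$. The preimage of the zero section under $\theta j_b$ is $\Sigma_b$, and on $\Sigma_b$ the map $\theta j_b$ is the Gauss map. Its derivative in the normal direction is a positive multiple of $(L^*L)^{1/2}$, with $L=d\tilde f_b$. This operator is positive definite on the normal plane, so it is canonically homotopic to the identity.

Push the complement of a small neighbourhood of the zero section to infinity, and then linearise along $\Sigma_b$. This deforms $\theta j_b$ to the Pontryagin--Thom collapse of $\Sigma_b\subset D^4$. The deformation is continuous in $b\in B$, and is independent of $b$ near $\partial D^4$.

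To compute $\alpha\rho$ we embed the capping discs in $\R^{4+N}$, outside the interior of $D^4\times\R^N$ and independently of $b$. The resulting collapse map depends on $b$ only on $D^4\times\R^N$, where it is the $N$-fold suspension of the previous one. Let $Y=\Omega^\infty\Sigma^4\MT$, and denote the composite $\mathcal J\to\Th_4\to Y$ again by $\theta$. We have shown that $\alpha\rho|_B$ factors up to homotopy through
\begin{equation}\label{eq:jets}
 B\xrightarrow{\ j\ }\Map^\partial(D^4,\mathcal J)\xrightarrow{\ \theta\ }\Map^\partial(D^4,Y),
\end{equation}
where $\partial$ means that the values on $\partial D^4$ are those determined by $f$.

\subsection{The factorisation through $S^5$}
The pairs $(v,L)\in\mathcal J$ with $L$ complex linear form a subspace $\mathcal J_\C=\C^3\setminus\{0\}\simeq S^5$. Consider the homotopy
\[
 (\tilde f_b,\ \partial\tilde f_b+\tau\,\bar\partial\tilde f_b),\qquad\tau\in[0,1].
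\]
It is constant outside the collar and near $\partial D^4$, since $\tilde f_b$ is holomorphic there. On the collar it is uniformly close to $(f,df)$, whose image is a compact subset of the open set $\mathcal J$. For small $\cB$ the homotopy therefore stays in $\mathcal J$, and it deforms $j$ into $\Map^\partial(D^4,\mathcal J_\C)$.

The space $Y$ is a connected infinite loop space with $\pi_5Y=\pi_1\MT=0$. Hence $\theta|_{\mathcal J_\C}$ is nullhomotopic. A nullhomotopy, applied to the boundary values, gives an equivalence $\Map^\partial(D^4,Y)\simeq\Omega^4Y$. Applied to whole maps, it shows that $\Map^\partial(D^4,\mathcal J_\C)\to\Omega^4Y$ is nullhomotopic.

So \eqref{eq:jets} is nullhomotopic, and hence so is $\alpha\rho|_B$. Theorem \ref{thm:plane} now follows from theorem \ref{thm:MW}. \qed

\begin{cor}
Assume that the singularity is irreducible, so that $r=1$, and that $g$ is large with respect to $k$ and $s$. If $k>0$ and $r(s,k)=0$, then
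\[
 \rho_*\colon H_k(\cB^*;\cH^{\otimes s}\otimes A)\to H_k(\Gamma_{g,1};\cH^{\otimes s}\otimes A)
\]
is zero. In particular this holds for all $k>\max(0,s-2)$.
\end{cor}
\begin{proof}
The homotopy above identifies the vertical tangent bundle with $\ker\partial\tilde f_b$. This line bundle is trivial, because $(L_2,-L_1)$ spans the kernel of a non-zero complex linear form $(L_1,L_2)$. Thus $e=0$. We can now repeat the first paragraph of section \ref{sec:image}, with theorem \ref{thm:plane} in place of theorem \ref{thm:ST}.
\end{proof}

\section{A delooping}
We start the proof of theorem \ref{thm:homology}. As in \cite{RW18,BDPW}, twisted homology is recovered from the untwisted homology of a space of configurations with labels. In order to isolate tensor powers over $\Z$, we take the labels in free simplicial groups on spheres of large dimension.

\subsection{The labels}
Fix $s\geq1$ and a large integer $m$. Let $\Phi$ be Milnor's free simplicial group on the pointed sphere $S^m$. It is equivalent to $\Omega S^{m+1}$, so its reduced homology below degree $2m$ is $\Z$ in degree $m$. Let $\iota$ be the automorphism of $\Phi$ which inverts each free generator. It acts by $-1$ on $H_m(\Phi)$. We put
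\[
 Q=\Phi^s,\qquad G=Q\rtimes\langle t\rangle,
\]
where $t$ has infinite order and $tat^{-1}=\iota(a)$ for $a\in Q$.

The group $G$ acts on $Q\cong G/\langle t\rangle$. Let $a\triangleright b=a\,\iota(a^{-1}b)$ be the result of letting $ata^{-1}$ act on $b$. The group $\Br_n$ acts on $Q^n$, the generator $\sigma_i$ acting on the coordinates $i$ and $i+1$ by
\[
 (a,b)\mapsto(a\triangleright b,\ a).
\]
In pictures, the strand which passes over keeps its label. Juxtaposition makes
\[
 \Hur=\coprod_{n\geq0}E\Br_n\times_{\Br_n}Q^n
\]
into a monoid, with $\pi_0\Hur=\mathbb N$.

For $1\leq i\leq s$, let $\varepsilon_i$ be the endomorphism of $Q$ which replaces the $i$-th coordinate by $1$. These are commuting idempotents, and they act on all the spaces that we construct from $Q$. For such a space $X$ and for $S\subseteq\{1,\dots,s\}$, we denote by $H^S_*(X)$ the direct summand of $H_*(X)$ given by the idempotent
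\[
 \prod_{i\in S}(1-\varepsilon_i)\prod_{i\notin S}\varepsilon_i.
\]
In this section homology is taken with arbitrary constant coefficients, which we omit from the notation.

By the K\"unneth formula $H^S_*(Q^n)=\widetilde H_*(\Phi^n)^{\otimes S}$. Therefore
\begin{equation}\label{eq:linear}
 H^S_{m|S|}(Q^n)=(\Z^n)^{\otimes S},\qquad H^S_{m|S|+k}(Q^n)=0\quad\text{for }0\neq k<m.
\end{equation}
A map $Q^n\to Q^{n'}$ given by words in the coordinates and $\iota$ acts on \eqref{eq:linear} through the abelianised words, with $\iota=-1$. The word $a\triangleright b$ becomes $2a-b$. Hence $\Br_n$ acts on $H^S_{m|S|}(Q^n)$ as it does on $U_n^{\otimes S}$.

\begin{lem}\label{lem:completion}
For $k<m-1$ we have $H^S_{m|S|+k}(\Omega_0B\Hur)\cong H_k(\Br_\infty;U^{\otimes S})$.
\end{lem}
\begin{proof}
Let $\eta\in H_0(\Hur)$ be the class of one strand with label $1$. Passing this strand over all the others shows that $\eta u=\iota_*(u)\eta$ for each $u\in H_*(\Hur)$. Thus $\eta^2$ is central, and the group completion theorem \cite{MS} gives a natural isomorphism
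\[
 H_*(\Omega_0B\Hur)\cong\operatorname{colim}_nH_*(E\Br_n\times_{\Br_n}Q^n).
\]
By \eqref{eq:linear}, the summand indexed by $S$ of the Serre spectral sequence of each Borel construction has only one non-zero row in the range under consideration.
\end{proof}

\subsection{The rack space and its monoid}
Let $K$ be the simplicial monoid generated by $G$ and by a path $\xi$ from $1$ to $t$, subject to the relation that $t$ commutes with all points of $\xi$. For discrete racks this monoid appears in work of Clauwens \cite{Cl}, and $K/G$ is the rack space of Fenn, Rourke and Sanderson \cite{FRS}.

Explicitly, let $\xi_1,\dots,\xi_p$ be the non-constant $p$-simplices of the path. We number them so that $d_0\xi_1=1$, $d_p\xi_p=t$, and $d_i\xi_i=d_i\xi_{i+1}$ for $0<i<p$. A $p$-simplex of $K$ can be written uniquely in each of the two forms
\begin{equation}\label{eq:normal}
 b_0\,\xi_{h(1)}\,b_1\cdots\xi_{h(n)}\,b_n\,t^l,\qquad\Big(\prod_{i=1}^na_i\,\xi_{h(i)}\,a_i^{-1}\Big)\gamma.
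\end{equation}
Here $a_i,b_i\in Q_p$, $l\in\Z$ and $\gamma\in G_p$, and $h\colon\{1,\dots,n\}\to\{1,\dots,p\}$ is a function which we call the \emph{height}. In particular $G$ acts freely on $K$ from the right.

We first express the homology of $K$ through a chain complex. Let $R=\Z[t^{\pm1}]$. For a finite set $S$, let $\cK(S)_n$ be the free $R$-module on the weakly decreasing chains $S\supseteq T_1\supseteq\dots\supseteq T_n$, with differential
\begin{equation}\label{eq:differential}
 d[T_1,\dots,T_n]=\sum_{j=1}^n(-1)^{j-1}\big((-1)^{|T_j|}t-1\big)\,[T_1,\dots,\widehat{T_j},\dots,T_n].
\end{equation}

\begin{lem}\label{lem:chains}
For $k<m-1$ we have $H^S_{m|S|+k}(K)\cong H_k(\cK(S))$. The space $K$ is simply connected.
\end{lem}
\begin{proof}
Filter $K$ by the number $n$ of letters $\xi$. By the first form in \eqref{eq:normal}, the $n$-th filtration quotient is $(Q^{n+1}\times\Z)_+\wedge S^n$. By \eqref{eq:linear}, the summand indexed by $S$ of the spectral sequence has only one non-zero row in our range. Its terms are $(\Z^{n+1})^{\otimes S}\otimes R$.

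A basis element of $(\Z^{n+1})^{\otimes S}$ assigns to each element of $S$ one of the slots $b_0,\dots,b_n$. We encode it by the sets $T_j$ of elements assigned to the slots $b_j,\dots,b_n$.

The first differential is the cubical boundary, in which the $j$-th letter $\xi$ is replaced by $t$ or by $1$. Replacing it by $1$ multiplies $b_{j-1}$ with $b_j$, and this deletes $T_j$. Replacing it by $t$ has the same effect, except that we must first move $t$ to the right end. This applies $\iota$ to $b_j,\dots,b_n$, and so contributes the factor $(-1)^{|T_j|}t$. We obtain \eqref{eq:differential}.

The complex $\cK(\emptyset)$ is
\begin{equation}\label{eq:empty}
 R\xleftarrow{\,t-1\,}R\xleftarrow{\ 0\ }R\xleftarrow{\,t-1\,}R\xleftarrow{\ 0\ }\cdots,
\end{equation}
and its integral homology is $\Z$ in each even degree. Thus $K$ is a connected monoid with $H_1(K;\Z)=0$.
\end{proof}

For discrete racks, a description of the bar construction like the following one is a basic tool in the work of Landesman and Levy \cite{LL}. We need it for simplicial labels, and we include a proof.

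\begin{lem}\label{lem:bar}
There is a zigzag of weak equivalences $B\Hur\simeq K/G$ which commutes with the $\varepsilon_i$.
\end{lem}
\begin{proof}
We make the following construction in each simplicial degree of $Q$, and then take the realisation. By the second form in \eqref{eq:normal}, a $p$-simplex of $K/G$ is a pair $(\mathbf a,h)$ with $\mathbf a\in Q^n$. The inner faces merge two adjacent heights. The face $d_0$ deletes the strands of height $1$. The face $d_p$ moves the strands of height $p$ to the right end, over the other strands, and then deletes them.

We make these pairs into the objects of a groupoid $\cD_p$. A morphism $(\mathbf a,h)\to(\mathbf a',h')$ is a braid which carries $\mathbf a$ to $\mathbf a'$ and $h$ to $h'$, and which has a diagram in which higher strands always pass over lower ones. Let $\beta_h$ be the positive permutation braid which sorts the strands by increasing height, without crossing strands of equal height. The braids in question are then those of the form
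\[
 \beta_{h'}^{-1}\,\delta\,\beta_h,\qquad\delta\in\Br_{n_1}\times\dots\times\Br_{n_p},\quad n_i=|h^{-1}(i)|,
\]
where $\delta$ carries $\beta_h\mathbf a$ to $\beta_{h'}\mathbf a'$. Merging adjacent heights and deleting the lowest or the highest strands make sense for such braids. Hence $\cD_\bullet$ is a simplicial groupoid.

The objects with $h$ weakly increasing span a simplicial subgroupoid, whose classifying space is the bar construction $B\Hur$. Its inclusion is an equivalence in each degree, by means of the braids $\beta_h$. It remains to show that the inclusion of the objects, $K/G\to|B\cD_\bullet|$, is a weak equivalence.

Filter both sides by the number $n$ of strands. The $n$-th filtration quotients are the pointed homotopy orbits of $\Br_n$ acting on
\[
 Q^n_+\wedge(\Br_n)_+\wedge S^n\qquad\text{and}\qquad Q^n_+\wedge Z_n.
\]
Here the $p$-simplices of $S^n$ other than the basepoint are the functions $h$. Those of $Z_n$ are the cosets of the subgroups $\Br_{n_1}\times\dots\times\Br_{n_p}$, for all decompositions $n=n_1+\dots+n_p$ with $n_i\geq0$. The map between the quotients is induced by
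\[
 (\Br_n)_+\wedge S^n\to Z_n,\qquad(\beta,h)\mapsto\beta\beta_h^{-1}(\Br_{n_1}\times\dots\times\Br_{n_p}).
\]
For $n\leq1$ this is an isomorphism. For $n\geq2$, on reduced normalised chains it is the map $\bigoplus_\beta\widetilde C_*(S_\beta)\to\widetilde C_*(\Delta_n)$, shifted by two degrees. By theorem \ref{thm:deligne} it is a homology isomorphism.

Both $K/G$ and $B\Hur$ have fundamental group $\Z$, generated by the loop of one strand. For the first space this follows from lemma \ref{lem:chains}, and for the second from $\pi_0\Hur=\mathbb N$. The universal covers are obtained by adding an integer coordinate, which counts the strands deleted by the last face. This replaces each filtration quotient by a wedge of copies of it. So our map is a homology isomorphism on universal covers, and hence a weak equivalence.
\end{proof}

From the principal bundle $K\to K/G$ we obtain a homotopy fibre sequence
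\begin{equation}\label{eq:fibration}
 \Omega K\to\Omega_0B\Hur\to Q,
\end{equation}
which is compatible with the $\varepsilon_i$.

\subsection{Splitting a loop space}
Let $X$ be a connected simplicial group with commuting idempotent endomorphisms $\varepsilon_1,\dots,\varepsilon_s$. For $T\subseteq\{1,\dots,s\}$, let $X_T$ be the subgroup of elements which are sent to $1$ by $\varepsilon_i$ for $i\in T$, and are fixed by $\varepsilon_i$ for $i\notin T$. For $T\neq\emptyset$, let $c_T(X)$ be the reduced integral chain complex of $X_T$, with its degrees lowered by $m|T|$.

\begin{lem}\label{lem:split}
Assume that $H^T_j(X;\Z)=0$ for all $T$ and all $j<m|T|$. Then $X_T$ is $(m|T|-1)$-connected, and for $k<m$
\[
 H^S_{m|S|+k}(X)\cong H_k\Big(C_*(X_\emptyset)\otimes\bigoplus_{P}\bigotimes_{T\in P}c_T(X)\Big),
\]
where $P$ ranges over the partitions of $S$.
\end{lem}
\begin{proof}
The group $X$ is the semidirect product of the kernel and the image of $\varepsilon_s$, and the other idempotents preserve both. By induction on $s$, multiplication in a suitable order is an isomorphism of simplicial sets $\prod_TX_T\to X$. Under it, $\varepsilon_i$ collapses the factors with $i\in T$ and fixes the others.

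By the Eilenberg--Zilber theorem, $H^S_*(X)$ is therefore the homology of
\[
 C_*(X_\emptyset)\otimes\bigoplus_{\mathcal U}\bigotimes_{T\in\mathcal U}\widetilde C_*(X_T),
\]
where $\mathcal U$ ranges over the families of non-empty sets with union $S$. Taking $\mathcal U=\{S\}$, we see that $\widetilde H_*(X_S)$ is a summand of $H^S_*(X)$. Since $X_S$ is a connected group, this gives its connectivity. A family which is not a partition has $\sum|T|\geq|S|+1$, so it only contributes in degrees $\geq m|S|+m$.
\end{proof}

The space $X_T$ is the total homotopy fibre of the cube formed by the images of the maps $\prod_{i\notin T'}\varepsilon_i$, for $T'\subseteq T$, and the projections between them. Hence the passage from $X$ to $X_T$ preserves weak equivalences and homotopy fibre sequences.

\section{Torsion and Betti numbers of $H_*(\Br_n;\cH^{\otimes s})$}

\subsection{The homology of $\cK(S)$}
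Let $N(S)_n$ be the free abelian group on the weakly decreasing chains $S\supseteq T_1\supseteq\dots\supseteq T_n$ of \emph{non-empty} sets. We give $N(S)$ the differential
\[
 \partial[T_1,\dots,T_n]=\sum_{j:\ |T_j|\text{ odd}}(-1)^{j}\,[T_1,\dots,\widehat{T_j},\dots,T_n].
\]

\begin{lem}\label{lem:twice}
The complex $\cK(S)$ is quasi-isomorphic to the direct sum of the shifts of $(N(S),2\partial)$ by $0,2,4,\dots$.
\end{lem}
\begin{proof}
A chain consists of a chain of non-empty sets, followed by some copies of $\emptyset$. Thus $\cK(S)=(N(S)\otimes R)\otimes_R\cK(\emptyset)$, where the first factor has the differential \eqref{eq:differential}. The first factor is a complex of free $R$-modules. By \eqref{eq:empty}, the second is quasi-isomorphic to a sum of copies of $R/(t-1)$, one in each even degree. For $t=1$ the coefficient $(-1)^{|T_j|}t-1$ is $0$ if $|T_j|$ is even and $-2$ if $|T_j|$ is odd.
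\end{proof}

\begin{lem}\label{lem:poset}
The homology of $(N(S),\partial)$ is free abelian, and
\[
 \sum_{k,j\geq0}\operatorname{rk}H_k\big(N(\{1,\dots,j\}),\partial\big)\,q^k\frac{w^j}{j!}=\frac{1-q}{\cos(w\sqrt q)-q}.
\]
\end{lem}
\begin{proof}
The differential does not change the subchain $V_1\supseteq\dots\supseteq V_r$ formed by the sets of even cardinality. Hence $N(S)$ splits according to this subchain. Put $V_0=S$ and $V_{r+1}=\emptyset$, and let $O_i$ be the poset of sets $T$ of odd cardinality with $V_i\supseteq T\supseteq V_{i+1}$. The summand of our subchain is the tensor product of the augmented chain complexes of the nerves of $O_0,\dots,O_r$, shifted by $r$. Here a chain of $l$ sets is placed in degree $l$.

If $|S|$ is odd, then $O_0$ has the maximum $S$, and the summand is acyclic.

If $|S|$ is even, then $O_i$ is isomorphic to the poset of odd subsets of a set with an even number $2l$ of elements. This is a rank-selected subposet of a Boolean lattice, so it is shellable \cite{Bj}. Its reduced homology is thus free and lies in degree $l$. The rank is the number of permutations of $2l$ letters with descent set $\{1,3,\dots,2l-1\}$, which is the coefficient of $w^{2l}/(2l)!$ in $1/\cos w$ \cite[\S1.6 and \S3.13]{St}.

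Put $c=1/\cos(w\sqrt q)$. The differences $V_i\setminus V_{i+1}$ form an ordered decomposition of $S$, in which only the last part is required to be non-empty, and only if $r\geq1$. The generating function is therefore
\[
 c+\sum_{r\geq1}q^rc^r(c-1)=\frac{c\,(1-q)}{1-qc}.\qedhere
\]
\end{proof}

By lemma \ref{lem:poset}, the complex $(N(S),\partial)$ is a direct sum of shifts of the complexes $\Z$ and $\Z\xrightarrow{1}\Z$. Consequently
\begin{equation}\label{eq:elementary}
 (N(S),2\partial)\text{ is a direct sum of shifts of }\Z\text{ and }\Z\xrightarrow{\,2\,}\Z.
\end{equation}
Let $N_\F(q,w)$ be the generating function, formed as in lemma \ref{lem:poset}, of the homology of $(N(S)\otimes\F,2\partial)$. In characteristic $2$ the differential is zero, and counting chains gives $e^w+\sum_{n\geq1}q^ne^{nw}(e^w-1)$. We get
\begin{equation}\label{eq:NF}
 N_\F=\frac{1-q}{\cos(w\sqrt q)-q}\quad(\chr\F\neq2),\qquad N_\F=\frac{e^w(1-q)}{1-qe^w}\quad(\chr\F=2).
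\end{equation}

\subsection{Proof of theorem \ref{thm:homology}}
Using Kan's loop group, we replace $K$ and $M=\Omega_0B\Hur$ functorially by simplicial groups. By lemmas \ref{lem:chains} and \ref{lem:completion}, both satisfy the hypothesis of lemma \ref{lem:split}. By symmetry, the homology of $c_T(K)$ and of $c_T(M)$ depends only on $|T|$. All statements below are meant in degrees less than $m-4$. This is no restriction, because $m$ is arbitrary.

\medskip\noindent\emph{The factors of $K$.}
The integral homology of $K_\emptyset$ is $\Z$ in each even degree. We compare lemma \ref{lem:split} with lemmas \ref{lem:chains} and \ref{lem:twice}. Cancelling finitely generated abelian groups, by induction on the degree, we find
\begin{equation}\label{eq:K}
 H_*\Big(\bigoplus_P\bigotimes_{T\in P}c_T(K)\Big)\cong H_*(N(S),2\partial).
\end{equation}
The complex $c_S(K)$ is a summand on the left. By \eqref{eq:elementary}, its homology is a sum of copies of $\Z$ and $\Z/2$. If $|S|=1$, then $(N(S),2\partial)$ has one generator in each degree, and its homology is $\Z/2$ in even degrees and zero in odd degrees.

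\medskip\noindent\emph{The factors of $M$.}
The group $Q_T$ is $\Phi$ if $|T|=1$, and is trivial otherwise. For $|T|\geq2$ the sequence \eqref{eq:fibration} therefore gives $M_T\simeq\Omega K_T$. Since $K_T$ is $(m|T|-1)$-connected, the homology suspension is an isomorphism in our range:
\begin{equation}\label{eq:shift}
 H_k(c_T(M))\cong H_{k+1}(c_T(K))\qquad\text{for }|T|\geq2.
\end{equation}
For $|T|=1$ we have a fibre sequence $\Omega K_T\to M_T\to\Phi$. Its Serre exact sequence gives the same isomorphism for $k>0$. It also identifies $H_0(c_T(M))$ with the kernel of a homomorphism $\Z\to\Z/2$. Hence
\begin{equation}\label{eq:one}
 H_*(c_T(M))\cong H_*(\R P^\infty;\Z)\qquad\text{for }|T|=1.
\end{equation}
By lemma \ref{lem:completion}, the space $M_\emptyset$ has the homology of $\Br_\infty$. Lemmas \ref{lem:completion} and \ref{lem:split} now give, with any constant coefficients,
\begin{equation}\label{eq:M}
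 H_*(\Br_\infty;U^{\otimes S})\cong H_*\Big(C_*(\Br_\infty)\otimes\bigoplus_P\bigotimes_{T\in P}c_T(M)\Big).
\end{equation}

\medskip\noindent\emph{Torsion.}
None of the complexes on the right of \eqref{eq:M} has an element of order $p^2$ in its integral homology. This property passes to tensor products, because the K\"unneth sequence splits. So it holds for $H_*(\Br_\infty;U^{\otimes s})$.

Let $g\geq k+s+1$. By \eqref{eq:burau} and stability,
\begin{equation}\label{eq:binomial}
 H_k(\Br_\infty;U^{\otimes s}\otimes A)\cong\bigoplus_{T\subseteq\{1,\dots,s\}}H_k(\Br_{2g+1};\cH^{\otimes T}\otimes A).
\end{equation}
Thus $H_k(\Br_{2g+1};\cH^{\otimes s})$ has no element of order $p^2$ either. By induction on $s$ and cancellation, its isomorphism type does not depend on $g$. The same holds with coefficients in $\cH^{\otimes s}\otimes\F$.

\medskip\noindent\emph{Betti numbers.}
For $|T|=j$, let $\kappa_j(q)$ and $\mu_j(q)$ be the Poincar\'e series over $\F$ of $c_T(K)$ and $c_T(M)$. Put $\kappa=\sum_{j\geq1}\kappa_jw^j/j!$ and $\mu=\sum_{j\geq1}\mu_jw^j/j!$. We compute modulo $w^{s+1}$, which suffices because $s$ is arbitrary.

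By the exponential formula, \eqref{eq:K} says that $e^\kappa=N_\F$. In the same way, \eqref{eq:M} and \eqref{eq:binomial} say that
\[
 \sum_{k,j}b_\F(k,j)\,q^k\frac{w^j}{j!}=P_\F(q)\,e^{\mu-w}.
\]
By \eqref{eq:shift} we have $\mu_j=\kappa_j/q$ for $j\geq2$, and \eqref{eq:one} gives $\mu_1$.

If $\chr\F\neq2$, then $\kappa_1=0$ and $\mu_1=1$. Hence $\mu-w=\kappa/q$, and $e^{\mu-w}=N_\F^{1/q}$.

If $\chr\F=2$, then $\kappa_1=\mu_1=1/(1-q)$. Hence $\mu=(\kappa-w)/q$, and $e^{\mu-w}=e^{-w}(e^{-w}N_\F)^{1/q}$.

Substituting \eqref{eq:NF} gives the two formulas of theorem \ref{thm:homology}. \qed

\end{document}
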